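\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Spreading speeds for ignition equations with general initial conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamel and Sire obtained sharp bounds on the spreading speeds of front-like solutions of ignition reaction-diffusion equations in periodic cylinders, for initial conditions which need not converge at infinity. We prove their theorem, under the same hypotheses, by comparison with two explicit barriers: an exponential, and a pulsating front run at a slightly different rate and shifted by a constant. No heat kernel bound and no perturbation of the nonlinearity is needed. We also give short proofs of their two companion results, on asymptotically periodic initial conditions and on solutions whose lower and upper spreading speeds differ.
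\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{problem}
\left\{\begin{array}{rcll}
Pu:=u_t-\nabla\cdot(A(z)\nabla u)+q(z)\cdot\nabla u&=&f(z,u),&t>0,\ z\in\Om,\\[3pt]
\nu A\nabla u&=&0,&t>0,\ z\in\partial\Omega,\\[3pt]
u(0,z)&=&u_0(z),&z\in\Omega,
\end{array}\right.
\end{equation}
in the framework of Hamel and Sire \cite{HS}. Points of $\R^N$ are written $z=(x,y)\in\R\times\R^{N-1}$. The set $\Omega$ is open, connected, of class $C^{2,\varsigma}$ for some $\varsigma\in(0,1)$, bounded in $y$ and $L$-periodic in $x$. Its outward unit normal is $\nu$, and $C=\Omega\cap\{0<x<L\}$ is its cell. The coefficients $A$, $q$, $f$ are $L$-periodic in $x$. The matrix $A\in C^{1,\varsigma}(\Om)$ is symmetric and uniformly elliptic, and $q\in C^{0,\varsigma}(\Om)$ satisfies
\begin{equation}\label{drift}
\nabla\cdot q=0\ \hbox{ in }\Omega,\qquad q\cdot\nu=0\ \hbox{ on }\partial\Omega,\qquad\int_Cq=0.
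\end{equation}
The function $f$ is continuous on $\Om\times\R$ and $C^{0,\varsigma}$ in $z$, locally uniformly in $u$, and $\partial_uf$ is continuous on $\Om\times[0,1]$. It is of combustion type: for some $\theta\in(0,1)$ and all $z\in\Om$,
\begin{equation}\label{comb}
f(z,\cdot)=0\ \hbox{ outside }(\theta,1),\qquad f(z,\cdot)>0\ \hbox{ in }(\theta,1),\qquad\partial_uf(z,1^-)<0.
\end{equation}
We denote by $M$ a Lipschitz constant of $f$ in $u$, uniform in $z$.

The initial condition $u_0:\Omega\to[0,1]$ is always uniformly continuous and front-like, that is,
\begin{equation}\label{frontlike}
\limsup_{x\to+\infty}u_0(z)<\theta<\liminf_{x\to-\infty}u_0(z).
\end{equation}
Here and below, limits in $x$ are uniform in $y$. The solution satisfies $0\le u\le1$, and its propagation is measured by two numbers $c_*(u_0)\le c^*(u_0)$.

\begin{defi}
The lower and upper spreading speeds are
\begin{align*}
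c_*(u_0)&=\sup\Big\{c\in\R:\ \lim_{t\to+\infty}\ \inf_{x\le ct}u(t,z)=1\Big\},\\
c^*(u_0)&=\inf\Big\{c\in\R:\ \limsup_{t\to+\infty}\ \sup_{x\ge ct}u(t,z)<1\Big\}.
\end{align*}
\end{defi}

These will be compared with the speeds of pulsating fronts. Such fronts were constructed by Xin \cite{X} in $\R^N$ and by Berestycki and Hamel in periodic domains. Apart from standard elliptic and parabolic theory, the next statement is the only result that we use without proof. It is \cite[Theorem 1.13]{BH}, applied to $(u-\gamma)/(1-\gamma)$; see also \cite[Theorem 1.2]{HS} and, for the monotonicity in time, \cite{BH2}.

\begin{theo}[\cite{BH}]\label{thFront}
For each $\gamma<\theta$ there is a unique speed $c_\gamma$, which is positive, for which the first two equations of \eqref{problem} have a classical solution $U_\gamma:\R\times\Om\to(\gamma,1)$ with
$$U_\gamma(t+L/c_\gamma,x+L,y)=U_\gamma(t,x,y)$$
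and, uniformly,
$$U_\gamma\to1\ \hbox{ as }x-c_\gamma t\to-\infty,\qquad U_\gamma\to\gamma\ \hbox{ as }x-c_\gamma t\to+\infty.$$
Moreover, $\partial_tU_\gamma>0$ in $\R\times\Om$.
\end{theo}

In homogeneous media, solutions whose initial condition tends to a constant fast enough converge to a front \cite{K,R}; the bistable counterpart is due to Fife and McLeod \cite{FM}. Under \eqref{frontlike} alone, the difficulty is that every constant below $\theta$ is a steady state, so that the state ahead of the interface is not prescribed. This problem was solved in \cite{HS}. Giletti and Hamel \cite{GH} later treated the homogeneous equation with asymptotically periodic data oscillating around $\theta$, and Guo, Hamel and Rossi \cite{GHR} studied periodic equations in $\R^N$ with indicator functions as data. We know of no proof other than that of \cite{HS} for the theorems below.

Let $v$ be the solution of \eqref{problem} with $f$ replaced by $0$ and with the same $u_0$. Since $f\ge0$, we have $v\le u$. Set
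$$\amin(u_0)=\lim_{t\to+\infty}\liminf_{x\to+\infty}v(t,z),\qquad\amax(u_0)=\lim_{t\to+\infty}\limsup_{x\to+\infty}v(t,z).$$
These limits exist and belong to $[0,\theta)$, as we check after Lemma~\ref{exp}. The main theorem is the following.

\begin{theo}[{\cite[Theorem 1.3]{HS}}]\label{mainTh}
The solution of \eqref{problem} satisfies
\begin{equation}\label{lower}
\liminf_{t\to+\infty}\ \inf_{z\in\Om}u(t,z)\ge\amin(u_0),
\end{equation}
\begin{equation}\label{speeds}
c_{\amin(u_0)}\le c_*(u_0)\le c^*(u_0)\le c_{\amax(u_0)},
\end{equation}
and
\begin{equation}\label{upper}
\limsup_{t\to+\infty}\ \sup_{x\ge ct}u(t,z)\le\amax(u_0)\quad\hbox{for all }c>c_{\amax(u_0)}.
\end{equation}
\end{theo}

For asymptotically periodic data, the two bounds in \eqref{speeds} coincide.

\begin{theo}[{\cite[Theorem 1.4]{HS}}]\label{periodicTh}
Assume that $u_0-w_0\to0$ as $x\to+\infty$, where $w_0:\Omega\to[0,\theta)$ is uniformly continuous and $L$-periodic in $x$, with average $\langle w_0\rangle$ over $C$. Then $\amin(u_0)=\amax(u_0)=\langle w_0\rangle$ and $c_*(u_0)=c^*(u_0)=c_{\langle w_0\rangle}$.
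\end{theo}

In general the two speeds differ, even for
\begin{equation}\label{1d}
u_t=u_{xx}+f(u),\qquad t>0,\ x\in\R.
\end{equation}
In this case $U_\gamma(t,x)=\varphi_\gamma(x-c_\gamma t)$, with $\varphi_\gamma'<0$ and $\varphi_\gamma''+c_\gamma\varphi_\gamma'+f(\varphi_\gamma)=0$. We write $\omega(c,x)$ for the set of limit values of $u(t,ct+x)$ as $t\to+\infty$.

\begin{theo}\label{th1d}
Let $0\le\alpha<\beta<\theta$. Let $u_0:\R\to[\alpha,1]$ be uniformly continuous, equal to $1$ on $(-\infty,0]$ and at most $\beta$ for large $x$. Assume that, for each $\gamma\in\{\alpha,\beta\}$, there are intervals $[a_n,b_n]\subset(0,+\infty)$ such that
\begin{equation}\label{plateau}
u_0=\gamma\ \hbox{ on }[a_n,b_n],\qquad a_n\to+\infty,\qquad b_n/a_n\to+\infty.
\end{equation}
Then $\amin(u_0)=\alpha$, $\amax(u_0)=\beta$ and $c_*(u_0)=c_\alpha<c_\beta=c^*(u_0)$. For all $t\ge0$, the solution of \eqref{1d} satisfies
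\begin{equation}\label{fixedt}
\alpha\le u(t,\cdot)\le1,\quad u(t,-\infty)=1,\quad\liminf_{x\to+\infty}u(t,x)=\alpha,\quad\limsup_{x\to+\infty}u(t,x)=\beta.
\end{equation}
For all $B\in\R$,
\begin{equation}\label{outside}
\lim_{t\to+\infty}\inf_{x\le B}u(t,ct+x)=1\ \hbox{ if }c<c_\alpha,\qquad\lim_{t\to+\infty}\sup_{x\ge B}u(t,ct+x)=\beta\ \hbox{ if }c>c_\beta.
\end{equation}
Finally, for each $x\in\R$ there are $\alpha_x\in(\alpha,1]$ and $\beta_x\in[\beta,1)$ such that
\begin{equation}\label{omega}
\omega(c,x)=\left\{\begin{array}{ll}
[\alpha_x,1]&\hbox{if }c=c_\alpha,\\
{[\alpha,1]}&\hbox{if }c_\alpha<c<c_\beta,\\
{[\alpha,\beta_x]}&\hbox{if }c=c_\beta,\\
{[\alpha,\beta]}&\hbox{if }c>c_\beta.
\end{array}\right.
\end{equation}
\end{theo}

Theorem 1.5 of \cite{HS} asserts the existence of initial conditions with these properties. The ones constructed there alternate between $\alpha$ and $\beta$ on intervals $[x_n+1,x_{n+1}-1]$ with $x_{n+1}/x_n\to+\infty$, and they satisfy our hypotheses. Related oscillations are known for the heat equation \cite{CE} and for monostable equations \cite{HN,Y}.

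We keep the general plan of \cite{HS}, which is to wait until diffusion has flattened the tail and then to compare $u$ with a front. There, the proof of Theorem~\ref{mainTh} uses Gaussian kernel bounds \cite{D}, Duhamel's formula, a decay lemma based on conservation of mass and compactness, and two families of perturbed nonlinearities, together with the continuity of their front speeds. We replace the linear theory by one exponential barrier (Lemma~\ref{exp}), and the perturbed problems by the fronts of $f$ itself (Lemma~\ref{front}). The decay lemma becomes unnecessary, because the interface moves at a positive speed and overtakes any localized dip of the solution. We do not even use the continuity or the monotonicity of $\gamma\mapsto c_\gamma$. For Theorem~\ref{th1d}, we freeze the initial condition beyond a single plateau and apply Theorem~\ref{mainTh}. This avoids the induction over successive plateaus, the intersection number argument and the theorem of convergence to fronts used in \cite{HS}.

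The barriers themselves are of known types. Lemma~\ref{exp} uses the corrector of periodic homogenization \cite{BLP}. The barriers of Lemma~\ref{front} descend from \cite{FM}; subsolutions of this very form are used by Yan, Sheng and Wang \cite{YSW} in branched domains, and related bistable constructions appear in \cite{GHS}. Lemma~\ref{trap} is the argument of \cite{FM} with the exponential weight which is customary for combustion terms, see for instance \cite{R}.

\section{General properties}

As in \cite{HS}, we first deduce Theorem~\ref{periodicTh} from Theorem~\ref{mainTh}, and then prove the latter. All the functions to which the maximum principle is applied are continuous for $t\ge0$, classical for $t>0$, and satisfy the conormal condition of \eqref{problem}.

\subsection{Asymptotically periodic initial conditions}

The following lemma is used throughout the paper.

\begin{lem}\label{exp}
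There are $C_0,K>0$, depending only on $\Omega$, $A$ and $q$, with the following property. Let $m\ge0$, $r\in\R$ and $0<|\lambda|\le1$. If $w\le1$ is bounded, $Pw\le m|w|$, and $w(0,z)\le0$ whenever $\lambda(x-r)\le0$, then
$$w(t,z)\le C_0\,e^{\lambda(x-r)+(m+K\lambda^2)t}\quad\hbox{for all }t\ge0,\ z\in\Om.$$
For the operator $P=\partial_t-\partial_{xx}$ on $\R$, one can take $C_0=K=1$.
\end{lem}

\begin{pf}
There is a periodic $\chi\in C^2(\Om)$ such that $X=x+\chi$ satisfies $PX=0$ and $\nu A\nabla X=0$ on $\partial\Omega$. Indeed, the weak form of this problem is
$$\int_C\big(\nabla\zeta A\nabla\chi+\zeta\,q\cdot\nabla\chi\big)=-\int_C\big(\nabla\zeta Ae_1+\zeta q_1\big)\quad\hbox{for all periodic }\zeta\in H^1_{\rm loc}(\Om).$$
By \eqref{drift}, both sides vanish for $\zeta=1$, and the left side is coercive on periodic functions of zero average. The Lax--Milgram theorem and elliptic regularity therefore provide $\chi$.

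Let $K=\max\nabla XA\nabla X$, $C_0=e^{2\|\chi\|_\infty}$ and
$$E=\exp\big(\lambda(X-r)+\|\chi\|_\infty+(m+K\lambda^2)t\big).$$
Then $E$ satisfies the conormal condition, and $PE=(m+K\lambda^2-\lambda^2\nabla XA\nabla X)E\ge mE$. At $t=0$ we have $w\le E$, because $E\ge1$ where $\lambda(x-r)\ge0$. The function $w-E$ is bounded above and satisfies $P(w-E)\le m(w-E)$ wherever it is positive. The maximum principle gives $w\le E$, hence the result. On $\R$ we take $\chi=0$.
\end{pf}

With $m=0$ and $\lambda=-1$, apply the lemma to $\pm(v-\gamma)$ for constants $\gamma\in[0,1]$, starting from any time. It shows that $\liminf_{x\to+\infty}v(t,z)$ is nondecreasing in $t$ and that $\limsup_{x\to+\infty}v(t,z)$ is nonincreasing. Hence $\amin(u_0)$ and $\amax(u_0)$ exist and lie between the lower and upper limits of $u_0$ as $x\to+\infty$.

\medskip
\begin{pf}[Proof of Theorem~\ref{periodicTh}]
Let $w$ be the solution of $Pw=0$ with initial condition $w_0$. It is periodic and, by \eqref{drift}, its average is constant and
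$$\frac{d}{dt}\int_C(w-\langle w_0\rangle)^2=-2\int_C\nabla wA\nabla w.$$
By the Poincar\'e inequality and parabolic estimates, $w(t,\cdot)\to\langle w_0\rangle$ uniformly as $t\to+\infty$. Lemma~\ref{exp}, applied to $\pm(v-w)-\eta$ for any $\eta>0$, shows that $v-w\to0$ as $x\to+\infty$ for each $t$. Thus $\amin(u_0)=\amax(u_0)=\langle w_0\rangle$, and \eqref{speeds} gives the speeds.
\end{pf}

\subsection{Lower and upper bounds for the spreading speeds}

We start with the second barrier. A small change in the rate at which a front is run absorbs the error made by adding a constant to it.

\begin{lem}\label{front}
Let $\gamma<\theta$ and $\eps\in(0,1)$. For every small enough $\delta>0$ and every $r\in\R$, there is $\tau>0$ such that all solutions $0\le u\le1$ of \eqref{problem} have the following properties.
\begin{itemize}
\item[\rm(i)] If $u(0,z)\le\gamma+\delta$ for $x\ge r$, then
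$$u(t,z)\le U_\gamma((1+\eps)t+\tau,z)+\delta\quad\hbox{for all }t\ge0,\ z\in\Om.$$
\item[\rm(ii)] If $u(0,\cdot)\ge\gamma-\delta/2$ in $\Om$ and $u(0,z)\ge1-\delta$ for $x\le r$, then
$$u(t,z)\ge U_\gamma((1-\eps)t-\tau,z)-\delta\quad\hbox{for all }t\ge0,\ z\in\Om.$$
\end{itemize}
\end{lem}

\begin{pf}
By \eqref{comb}, there is $\rho>0$ such that every $f(z,\cdot)$ is nonincreasing on $(-\infty,\gamma+2\rho]$ and on $[1-2\rho,+\infty)$. The set $\{\gamma+\rho\le U_\gamma\le1-\rho\}$ is compact modulo the shift $(t,x)\mapsto(t+L/c_\gamma,x+L)$, so $\partial_tU_\gamma\ge\kappa>0$ on it. Let $\delta\le\min(\rho,\eps\kappa/M)$, and call $V^+$ and $V^-$ the right-hand sides in (i) and (ii). With $U_\gamma$ and $\partial_tU_\gamma$ evaluated at $((1\pm\eps)t\pm\tau,z)$,
$$\pm\big(PV^\pm-f(z,V^\pm)\big)=\eps\,\partial_tU_\gamma\pm\big(f(z,U_\gamma)-f(z,U_\gamma\pm\delta)\big).$$
Where $\gamma+\rho\le U_\gamma\le1-\rho$, this is at least $\eps\kappa-M\delta\ge0$. Elsewhere both terms are nonnegative. So $V^+$ is a supersolution and $V^-$ is a subsolution.

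Take $\tau$ so large that $U_\gamma(\tau,z)\ge1-\delta$ for $x\le r$ and $U_\gamma(-\tau,z)\le\gamma+\delta/2$ for $x\ge r$. Since $\gamma<U_\gamma<1$, the claimed inequalities then hold at $t=0$, and hence for all $t\ge0$.
\end{pf}

Next we describe $u$ at the two ends of the cylinder.

\begin{lem}\label{ends}
We have $\displaystyle\lim_{x\to+\infty}(u-v)(t,z)=0$ for all $t\ge0$, and $\displaystyle\lim_{t\to+\infty}\liminf_{x\to-\infty}u(t,z)=1$.
\end{lem}

\begin{pf}
Let $\tilde v$ solve $P\tilde v=0$ with initial condition $\min(u_0,\theta)$. Then $\tilde v\le v\le u$ and $\tilde v\le\theta$. In particular $f(z,\tilde v)=0$, so that $P(u-\tilde v)\le M|u-\tilde v|$. At $t=0$, the difference $u-\tilde v$ vanishes for large $x$. Lemma~\ref{exp} with $\lambda=-1$ gives $0\le u-v\le u-\tilde v\to0$ as $x\to+\infty$.

Now let $h(t)$ solve $h'=\min_zf(z,h)$, with $\theta<h(0)<\liminf_{x\to-\infty}u_0$. By \eqref{comb}, $h(t)\to1$ as $t\to+\infty$. Since $P(h-u)\le f(z,h)-f(z,u)\le M|h-u|$, Lemma~\ref{exp} with $\lambda=1$ gives $\liminf_{x\to-\infty}u(t,z)\ge h(t)$.
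\end{pf}

\begin{pf}[Proof of Theorem~\ref{mainTh}]
{\it Step 1: the upper bounds.} Let $\gamma=\amax(u_0)$ and $c>c_\gamma$. Choose $\eps\in(0,1)$ with $(1+\eps)c_\gamma<c$, and let $\delta>0$ be small. By Lemma~\ref{ends}, there are $T$ and $r$ such that $u(T,z)\le\gamma+\delta$ for $x\ge r$. Lemma~\ref{front}(i) yields
$$\sup_{x\ge ct}u(t,z)\le\sup_{x\ge ct}U_\gamma\big((1+\eps)(t-T)+\tau,z\big)+\delta\ \longrightarrow\ \gamma+\delta\quad\hbox{as }t\to+\infty.$$
Letting $\delta\to0$ proves \eqref{upper}, and therefore $c^*(u_0)\le c_{\amax(u_0)}$.

\smallskip
{\it Step 2: a lower bound on $u$ gives a lower bound on the speed.} We claim that, for $\gamma<\theta$,
\begin{equation}\label{claim}
\liminf_{t\to+\infty}\ \inf_{\Om}u(t,\cdot)\ge\gamma\quad\Longrightarrow\quad c_*(u_0)\ge c_\gamma.
\end{equation}
Let $c<c_\gamma$, choose $\eps\in(0,1)$ with $c<(1-\eps)c_\gamma$, and let $\delta>0$ be small. By the assumption and Lemma~\ref{ends}, there are $T$ and $r$ such that $u(T,\cdot)\ge\gamma-\delta/2$ in $\Om$ and $u(T,z)\ge1-\delta$ for $x\le r$. Lemma~\ref{front}(ii) yields
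$$\inf_{x\le ct}u(t,z)\ge\inf_{x\le ct}U_\gamma\big((1-\eps)(t-T)-\tau,z\big)-\delta\ \longrightarrow\ 1-\delta\quad\hbox{as }t\to+\infty.$$
Letting $\delta\to0$ proves \eqref{claim}.

\smallskip
{\it Step 3: the lower bounds.} Since $u\ge0$, we may apply \eqref{claim} with $\gamma=0$. Thus, with $c=c_0/2>0$, the solution tends to $1$ uniformly in $\{x\le ct\}$. To treat $\{x\ge ct\}$, let $\gamma<\amin(u_0)$, and choose $T$ and $r$ such that $u(T,z)\ge v(T,z)\ge\gamma$ for $x\ge r$. Fix $\mu\in(0,1]$ with $K\mu<c$. As $P(\gamma-u)\le0$, Lemma~\ref{exp}, applied from time $T$ with $m=0$ and $\lambda=-\mu$, gives
$$\sup_{x\ge ct}\big(\gamma-u(t,z)\big)\le C_0\,e^{\mu r-\mu(c-K\mu)t}\ \longrightarrow\ 0\quad\hbox{as }t\to+\infty.$$
This proves \eqref{lower}. We can now apply \eqref{claim} with $\gamma=\amin(u_0)$, which completes the proof of \eqref{speeds}.
\end{pf}

\section{Examples with distinct lower and upper speeds}

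In this section, $u$ solves \eqref{1d} and $u_0$ is as in Theorem~\ref{th1d}.

\subsection{Proof of Theorem~\ref{th1d}}

\subsubsection*{The front speeds are ordered}

We recall the classical proof that $c_\alpha<c_\beta$. The positive function $p_\gamma=-\varphi_\gamma'\circ\varphi_\gamma^{-1}$ solves $p_\gamma'=c_\gamma-f/p_\gamma$ in $(\gamma,1)$ and tends to $0$ at both endpoints. In particular, $p_\gamma(\theta)=c_\gamma(\theta-\gamma)$. If $c_\alpha\ge c_\beta$, then $d=p_\alpha-p_\beta$ satisfies $d(\theta)>0$ and $d'\ge fd/(p_\alpha p_\beta)$. Hence $d\ge d(\theta)$ in $[\theta,1)$, which contradicts $d(1^-)=0$.

\subsubsection*{First estimates}

By comparison, $u$ and $v$ take their values in $[\alpha,1]$, and Lemma~\ref{exp} gives $1-u\le e^{x+t}$. For fixed $t$, we know that $\limsup_{x\to+\infty}v(t,x)\le\beta$. By \eqref{plateau} and the formula for the heat kernel, $v(t,(a_n+b_n)/2)\to\gamma$ for both $\gamma=\alpha$ and $\gamma=\beta$. So the lower and upper limits of $v(t,x)$ as $x\to+\infty$ are $\alpha$ and $\beta$. This gives $\amin(u_0)=\alpha$, $\amax(u_0)=\beta$ and, by Lemma~\ref{ends}, \eqref{fixedt}. Theorem~\ref{mainTh} and \eqref{fixedt} then give \eqref{outside} and
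$$c_\alpha\le c_*(u_0)\le c^*(u_0)\le c_\beta.$$

The next lemma serves only to prove the strict inequalities $\alpha_x>\alpha$ and $\beta_x<1$.

\begin{lem}\label{trap}
There is $D>0$ such that, uniformly in $x\in\R$ as $t\to+\infty$,
$$\varphi_\alpha(x-c_\alpha t+D)-o(1)\le u(t,x)\le\varphi_\beta(x-c_\beta t-D)+o(1).$$
\end{lem}

\begin{pf}
Redefine $f(s)=f'(1^-)(s-1)$ for $s>1$, which does not affect $u$. Let $\gamma\in\{\alpha,\beta\}$, $c=c_\gamma$ and $\varphi=\varphi_\gamma$. Choose $\rho>0$ and $\sigma\in(0,c^2/4]$ such that $\gamma+2\rho\le\theta$ and $f'\le-\sigma$ on $[1-2\rho,+\infty)$. Choose $r>0$ such that $\varphi(1-r)\ge1-\rho$ and $\varphi(r-1)\le\gamma+\rho$. Set
$$\kappa=\min_{[-r-1,r+1]}|\varphi'|,\qquad\delta=\min\Big(\rho,\frac{\sigma\kappa}{\sigma+M}\Big),\qquad\psi(s)=\frac1{1+e^{cs/2}}.$$
The function $-\psi''-c\psi'=\frac{c^2}4\psi(1-\psi)(1+2\psi)$ is positive, and it is at least $\sigma\psi$ for $s\ge0$.

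With $s=x-ct$ and $\xi=1-e^{-\sigma t}\in[0,1)$, define
$$V_\gamma^\pm(t,x)=\varphi(s\mp\xi)\pm\delta e^{-\sigma t}\psi(s).$$
By the mean value theorem, for some $\vartheta$ within $\rho$ of $\varphi(s\mp\xi)$,
$$\pm e^{\sigma t}\big(PV_\gamma^\pm-f(V_\gamma^\pm)\big)=\sigma|\varphi'(s\mp\xi)|+\delta\big[-\psi''-c\psi'-(\sigma+f'(\vartheta))\psi\big](s).$$
The bracket is nonnegative for $s\le-r$, where $f'(\vartheta)\le-\sigma$, and for $s\ge r$, where $f'(\vartheta)=0$. For $|s|\le r$, the right side is at least $\sigma\kappa-\delta(\sigma+M)\ge0$. Thus $V_\gamma^+$ is a supersolution and $V_\gamma^-$ is a subsolution.

The function $V_\beta^+(0,\cdot)$ exceeds $\beta$ everywhere and exceeds $1$ near $-\infty$. The function $V_\alpha^-(0,\cdot)$ is below $1$ everywhere. It is also below $\alpha$ near $+\infty$, where $\varphi_\alpha(x)-\alpha$ is a multiple of $e^{-c_\alpha x}$. Hence, for large $D'$, the inequalities
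$$V_\alpha^-(t,x+D')\le u(t,x)\le V_\beta^+(t,x-D')$$
hold at $t=0$, and then for all $t\ge0$. Take $D=D'+1$.
\end{pf}

\subsubsection*{The key lemma}

At times which are large compared with $a_n$ and small compared with $b_n$, the solution only sees the plateau $[a_n,b_n]$. The following precise statement is proved in Section~\ref{seckey}.

\begin{lem}\label{key}
Let $\gamma\in\{\alpha,\beta\}$, let $a_n$ and $b_n$ be as in \eqref{plateau}, and set $t_n=\sqrt{a_nb_n}$. For each $x\in\R$, as $n\to+\infty$:
\begin{itemize}
\item[\rm(i)] $\liminf u(t_n,ct_n+x)\ge\gamma$ if $c>0$;
\item[\rm(ii)] $\limsup u(t_n,ct_n+x)\le\gamma$ if $c>c_\gamma$;
\item[\rm(iii)] $u(t_n,ct_n+x)\to1$ if $c<c_\gamma$.
\end{itemize}
\end{lem}

\subsubsection*{End of the proof}

By continuity, $\omega(c,x)$ is a closed subinterval of $[\alpha,1]$, so it suffices to find its endpoints.

If $c>c_\alpha$, its minimum is $\alpha$, by Lemma~\ref{key}(ii) with $\gamma=\alpha$. If $c=c_\alpha$, its minimum $\alpha_x$ is at least $\varphi_\alpha(x+D)>\alpha$, by Lemma~\ref{trap}.

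If $c<c_\beta$, its maximum is $1$, by Lemma~\ref{key}(iii) with $\gamma=\beta$. If $c\ge c_\beta$, its maximum is at least $\beta$, by Lemma~\ref{key}(i). For $c>c_\beta$ it equals $\beta$, by \eqref{outside}. For $c=c_\beta$ this maximum $\beta_x$ is at most $\varphi_\beta(x-D)<1$, by Lemma~\ref{trap}.

This proves \eqref{omega}. Since $\omega(c,0)=[\alpha,1]$ for all $c\in(c_\alpha,c_\beta)$, we get $c_*(u_0)=c_\alpha$ and $c^*(u_0)=c_\beta$.\hfill$\Box$

\subsection{Proof of Lemma~\ref{key}}\label{seckey}

Let $u_n$ solve \eqref{1d} with initial condition $u_0(\min(x,a_n))$. This function equals $u_0$ on $(-\infty,b_n]$ and equals $\gamma$ on $[a_n,+\infty)$. Lemma~\ref{exp} gives
$$|u-u_n|(t,x)\le e^{x-b_n+(M+1)t}.$$
Since $t_n/b_n\to0$, it is enough to prove (i)--(iii) with $u_n$ in place of $u$. Note also that $t_n/a_n\to+\infty$.

\medskip\noindent{\it Proof of} (i). Let $c'>0$ and $\mu=\min(1,c'/2)$. Lemma~\ref{exp} with $m=0$ gives $\gamma-u_n(t,x)\le e^{-\mu(x-a_n)+\mu^2t}$. Consequently,
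\begin{equation}\label{ahead}
\liminf_{n\to+\infty}\ \inf_{x\ge c's_n}u_n(s_n,x)\ge\gamma\quad\hbox{whenever }s_n/a_n\to+\infty.
\end{equation}
The choice $s_n=t_n$ and $c'=c/2$ proves (i).

\medskip\noindent{\it Proof of} (ii). Let $\overline u$ solve \eqref{1d} with initial condition equal to $1$ on $(-\infty,0]$, to $\gamma$ on $[1,+\infty)$, and affine in between. By comparison,
$$u_n(t_n,ct_n+x)\le\overline u(t_n,ct_n+x-a_n).$$
Since $a_n=o(t_n)$ and $c>c_\gamma$, (ii) follows from \eqref{upper} applied to $\overline u$.

\medskip\noindent{\it Proof of} (iii). Choose $\eps\in(0,1)$ with $c<(1-\eps)c_\gamma$, and let $\delta>0$ be small. Set $s_n=\sqrt{a_nt_n}$, so that $s_n/a_n\to+\infty$ and $s_n/t_n\to0$. All the $u_n$ lie above the solution whose initial condition equals $1$ on $(-\infty,-1]$, equals $0$ on $[0,+\infty)$, and is affine in between. By Theorem~\ref{mainTh} applied to that solution, $u_n(s_n,\cdot)\ge1-\delta$ on $(-\infty,c_0s_n/2]$ for large $n$. Together with \eqref{ahead} for $c'=c_0/2$, this gives $u_n(s_n,\cdot)\ge\gamma-\delta/2$ on $\R$ for large $n$.

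We may therefore apply Lemma~\ref{front}(ii) from time $s_n$, with $r=0$ and with $\tau$ independent of $n$:
$$u_n(t_n,ct_n+x)\ge\varphi_\gamma\big(ct_n+x-(1-\eps)c_\gamma(t_n-s_n)+c_\gamma\tau\big)-\delta\ \longrightarrow\ 1-\delta.$$
Since $\delta$ is arbitrarily small and $u_n\le1$, (iii) follows.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, {\it Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BH} H. Berestycki, F. Hamel, Front propagation in periodic excitable media, {\it Comm. Pure Appl. Math.} 55 (2002), 949--1032.

\bibitem{BH2} H. Berestycki, F. Hamel, Generalized transition waves and their properties, {\it Comm. Pure Appl. Math.} 65 (2012), 592--648.

\bibitem{CE} P. Collet, J.-P. Eckmann, Space-time behaviour in problems of hydrodynamic type: a case study, {\it Nonlinearity} 5 (1992), 1265--1302.

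\bibitem{D} D. Daners, Heat kernel estimates for operators with boundary conditions, {\it Math. Nachr.} 217 (2000), 13--41.

\bibitem{FM} P.C. Fife, J.B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem{GH} T. Giletti, F. Hamel, Sharp thresholds between finite spread and uniform convergence for a reaction-diffusion equation with oscillating initial data, arXiv:1510.06556.

\bibitem{GHR} H. Guo, F. Hamel, L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.

\bibitem{GHS} H. Guo, F. Hamel, W.-J. Sheng, On the mean speed of bistable transition fronts in unbounded domains, arXiv:1808.03439.

\bibitem{HN} F. Hamel, G. Nadin, Spreading properties and complex dynamics for monostable reaction-diffusion equations, {\it Comm. Partial Differential Equations} 37 (2012), 511--537.

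\bibitem{HS} F. Hamel, Y. Sire, Spreading speeds for some reaction-diffusion equations with general initial conditions, arXiv:0904.3803.

\bibitem{K} Ya.I. Kanel', Stabilization of solutions of the Cauchy problem for equations encountered in combustion theory, {\it Mat. Sb.} 59 (1962), 245--288.

\bibitem{R} J.-M. Roquejoffre, Eventual monotonicity and convergence to travelling fronts for the solutions of parabolic equations in cylinders, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 499--552.

\bibitem{X} J.X. Xin, Existence of planar flame fronts in convective-diffusive periodic media, {\it Arch. Rational Mech. Anal.} 121 (1992), 205--233.

\bibitem{YSW} Y.-Y. Yan, W.-J. Sheng, Z.-C. Wang, Transition fronts of combustion reaction-diffusion equations in domains with multiple cylindrical branches, arXiv:2603.22907.

\bibitem{Y} E. Yanagida, Irregular behavior of solutions for Fisher's equation, {\it J. Dynam. Differential Equations} 19 (2007), 895--914.

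\end{thebibliography}
\end{document}
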